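\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\dist}{\operatorname{dist}}

\title{Total variation of sound waves in a one-dimensional gas:\\ sharp conditions via state-dependent delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the total variation of shock-free solutions of the full Euler equations of a polytropic gas in one space dimension. For every adiabatic exponent $\gamma>1$ we show that it admits no a priori bound, even near a constant state. Smooth solutions of arbitrarily small amplitude, whose entropy has variation $2\pi$ and whose initial velocity and pressure have arbitrarily small variation, can reach an arbitrarily large variation in unit time. The value $2\pi$ is optimal. For a gas at rest with finitely many contact discontinuities, we prove that a bound holds if and only if the matrix of the moduli of the reflection and transmission coefficients has spectral radius less than one. Three contacts suffice to violate this condition, although the linearized problem is always stable in $BV$. The proof treats multiple reflections as a time-delay system whose delays depend on the state.
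\end{abstract}

\section{Introduction}

Let $\gamma>1$. In Lagrangian coordinates, a polytropic gas in one space dimension obeys
\begin{equation}\label{euler}
\tau_t-u_x=0,\qquad u_t+p_x=0,\qquad \Big(\frac{p\tau}{\gamma-1}+\frac{u^2}{2}\Big)_t+(pu)_x=0,
\end{equation}
where $\tau>0$ is the specific volume, $u$ the velocity and $p>0$ the pressure. We set
\[
S:=\ln\big(\tau p^{1/\gamma}\big),\qquad h:=p^{(\gamma-1)/(2\gamma)},\qquad
\cV(t):=\TV\big(u(t,\cdot)\big)+\TV\big(h(t,\cdot)\big).
\]
Thus $S$ is the specific entropy divided by the specific heat at constant pressure, and $\cV$ measures the variation of the sound waves. For any profile $S(x)$, the gas at rest $(u,p)=(0,1)$ is a stationary solution. This article is about a priori bounds on $\cV$ near such states.

\medskip
We begin with the linear theory. Let $S$ be a step function with jumps at $x_0<\dots<x_n$, $n\ge1$. These contact discontinuities cut the line into intervals $I_0,\dots,I_{n+1}$, numbered from left to right. Define $q_j\neq0$ and $\beta_j\in(-\pi/2,\pi/2)$ by
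\[
q_j:=\tfrac14\big(S(x_j-)-S(x_j+)\big),\qquad \sin\beta_j:=\tanh q_j .
\]
In $I_j$, sound consists of a right-going wave $v_j^+$ and a left-going wave $v_j^-$. With the normalization \eqref{defv} below, they are coupled at $x_j$ by
\begin{equation}\label{scat}
\begin{pmatrix}v_{j+1}^+\\ v_j^-\end{pmatrix}
=\begin{pmatrix}\cos\beta_j&-\sin\beta_j\\ \sin\beta_j&\cos\beta_j\end{pmatrix}
\begin{pmatrix}v_j^+\\ v_{j+1}^-\end{pmatrix}.
\end{equation}
When $v_0^+=v_{n+1}^-=0$, these relations express the $2n$ waves entering $I_1,\dots,I_n$ in terms of the $2n$ waves leaving them. We call $K$ the corresponding matrix, $|K|$ the matrix of the moduli of its entries, and $\rho$ the spectral radius. The linearized problem is a difference equation with matrix $K$ and constant delays. One always has
\begin{equation}\label{rho2}
\|\Delta K\Delta^{-1}\|_2<1\quad\text{for some positive diagonal matrix }\Delta
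\end{equation}
(Lemma~\ref{lemK}), which is the dissipativity condition of Coron, Bastin and d'Andr\'ea-Novel \cite{CBN}. Hence $(\mathrm{Id}-K\operatorname{diag}(z))^{-1}$ is holomorphic on a polydisc of radius larger than $1$, and its Taylor coefficients are absolutely summable. The impulse response is therefore a finite measure, and the linearized problem is stable in $BV$, uniformly in time.

The constant in this estimate depends on the profile. Beli, Ignat and Zuazua \cite{BIZ} showed that an $L^1$ estimate of this type for $\phi_{tt}=(a(x)\phi_x)_x$ is uniform over the coefficients with $\TV(\ln a)\le\alpha$ exactly when $\alpha<2\pi$. For linear acoustics, $\TV(\ln a)=\TV(S)$.

\medskip
We turn to the nonlinear problem. Glimm \cite{Gl} bounded the variation for all time when it is small initially. Liu \cite{Liu} treated larger data for \eqref{euler} when $\gamma$ is close to $1$. For perturbations of large Riemann solutions, Schochet \cite{Sc} and Lewicka \cite{Le} gave sufficient conditions on the moduli of reflection coefficients. Whether bounds persist for large data is a long-standing question; see the survey \cite{Br}. For general $3\times3$ systems they do not. Joly, M\'etivier and Rauch \cite{JMR} constructed smooth solutions of vanishing amplitude and bounded initial variation whose variation becomes arbitrarily large in bounded time, and Jenssen \cite{Je} obtained blow-up. These examples are not equations of gas dynamics. For the $p$-system, Bressan, Chen and Zhang \cite{BCZ} obtained blow-up for front tracking approximations with inexact wave speeds.

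For \eqref{euler} with small amplitude and large variation, Temple and Young \cite{TY} proved a bound on the variation up to any given time. Their bound depends on an additional length scale of the datum, on which the variation is small. This leaves the following problem: \emph{can the variation of small-amplitude solutions of the Euler equations be bounded in terms of the initial variation alone, and if not, up to which size of the data is there such a bound?} We answer the first question negatively, for every $\gamma>1$, and we determine the threshold for shock-free solutions.

\begin{definition}
Let $S$ be a step function, or a smooth function which is constant near $\pm\infty$. A shock-free solution with entropy $S$ is a continuous map $(u,p):[0,T]\times\R\to\R\times(0,\infty)$, equal to $(0,1)$ for large $|x|$, which is smooth and solves \eqref{euler}, with $\tau=e^Sp^{-1/\gamma}$, on each closed strip delimited by the jumps of $S$.
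\end{definition}

These are entropy solutions of \eqref{euler}. Our first theorem concerns a fixed stationary state.

\begin{theorem}\label{thm1}
Let $S$ be a step function with $\rho(|K|)\ge1$. For all $\eps,M>0$ there exist $T>0$ and a shock-free solution with entropy $S$ such that
\[
\sup_{[0,T]\times\R}\big(|u|+|p-1|\big)\le\eps,\qquad \cV(0)\le\eps,\qquad \cV(T)\ge M .
\]
\end{theorem}

For example, take three contacts with $|\beta_j|=\beta$. Then $\rho(|K|)^2=\sin\beta\,(\sin\beta+\cos\beta)$. The theorem applies when $\beta\ge\pi/4$, that is, when the density ratio across each contact is at least $(1+\sqrt2)^4\approx34$. Large jumps are not needed, however.

\begin{theorem}\label{thm2}
For all $\eps,M,T>0$ there exists a solution $(u,p,S)\in C^\infty([0,T]\times\R)$ of \eqref{euler}, equal to $(0,1,0)$ for large $|x|$, such that
\[
\sup_{[0,T]\times\R}\big(|u|+|p-1|+|S|\big)\le\eps,\qquad \TV(S)=2\pi,\qquad \cV(0)\le\eps,\qquad \cV(T)\ge M .
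\]
\end{theorem}

So the growth found in \cite{JMR} for model systems also occurs in gas dynamics, by a different mechanism, and the length scale in \cite{TY} cannot be removed. The next result shows that both theorems are sharp. It requires no smallness of the solution.

\begin{theorem}\label{thm3}
Every shock-free solution with entropy $S$ satisfies $\cV(t)\le C\,\cV(0)$ on $[0,T]$ in each of the following cases.
\begin{itemize}
\item[(i)] $S$ is smooth and $\TV(S)\le\alpha<2\pi$. Here $C$ depends only on $\gamma$, $\alpha$ and $\sup|S|$.
\item[(ii)] $S$ is a step function and $\rho(|K|)<1$. Here $C$ depends only on $\gamma$ and $S$.
\end{itemize}
\end{theorem}

The starting point is an idea of Coron and Nguyen \cite{CN}, who showed that \eqref{rho2} does not imply exponential stability in $C^1$ for quasilinear systems on an interval. In a linear delay system, many broken characteristics have the same duration, and their contributions partly cancel. When the delays depend on the state, these durations split and the cancellations are lost. We show that this splitting takes place in \eqref{euler}, and that it can be produced by a \emph{purely compressive} incident wave.

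By itself this only multiplies a tiny variation by a large factor, since steep oscillations break. To make the variation large, we repeat the amplification at negative times $t$, with slopes of order $\kappa/|t|$ and $\kappa$ small. The outgoing waves then survive until $t=0$, while their variations add up because $\int dt/|t|$ diverges. The incident wave can be traced arbitrarily far into the past, because compressions spread out backward in time.

Several other ingredients are borrowed. The constant $2\pi$ is that of \cite{BIZ}. The use of $x$ as the evolution variable appears in \cite{TY2}, gradient variables close to ours in \cite{Ch}, and the Riccati equations of Lemma~\ref{lemleft} are due to Lax \cite{Lax}. Theorem~\ref{thm3} uses weighted functionals in the spirit of \cite{Sc,Le,CBN}.

\begin{remark}
The data in Theorems~\ref{thm1} and \ref{thm2} depend on $M$. We do not exhibit a single datum in $BV(\R)$ whose solution has unbounded variation, and Theorem~\ref{thm3} says nothing after shocks have formed. On the other hand, the variation in Theorem~\ref{thm2} is gained on an interval of length at most $2\sqrt\gamma\,T$. Placing such solutions far apart, with $M\to\infty$, gives one smooth solution whose variation over unit intervals is uniformly bounded at time $0$ and unbounded at time $1$.
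\end{remark}

Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections~\ref{sec1}, \ref{sec2} and \ref{sec3}.

\section{Proof of Theorem~\ref{thm1}}\label{sec1}

We first rewrite the problem as a delay system. We then establish the lemmas needed for the construction, which is carried out in the last subsection.

\subsection{Reduction to a time-delay system}

Set
\[
b:=\frac{\gamma+1}{\gamma-1},\qquad \sigma(h):=h^{-b},\qquad m:=\sqrt{b^2-1}\,e^{S/2},\qquad dy:=\gamma^{-1/2}e^{S/2}\,dx .
\]
Since $p=h^{b+1}$ and $\tau=e^Sh^{1-b}$, shock-free solutions are described by
\begin{equation}\label{sys}
u_y+m\,\sigma(h)\,h_t=0,\qquad m\,h_y+\sigma(h)\,u_t=0 .
\end{equation}
The change of variable does not affect total variations. Let
\begin{equation}\label{defv}
v^\pm:=\frac12\Big(\sqrt m\,(h-1)\pm\frac u{\sqrt m}\Big),\qquad w^\pm:=\partial_tv^\pm .
\end{equation}
Where $S$ is smooth, \eqref{sys} gives
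\begin{equation}\label{eqw}
v^\pm_y\pm\sigma v^\pm_t=\tfrac14S_y\,v^\mp,\qquad
w^\pm_y\pm(\sigma w^\pm)_t=\tfrac14S_y\,w^\mp .
\end{equation}
At a jump $y_j$ of $S$, the continuity of $(u,h)$ means that $v=(v^+,v^-)^T$ satisfies
\begin{equation}\label{jump}
v(t,y_j-)=\begin{pmatrix}\cosh q_j&\sinh q_j\\ \sinh q_j&\cosh q_j\end{pmatrix}v(t,y_j+),
\end{equation}
which is equivalent to \eqref{scat}. The same relation holds for $w$.

For a step function $S$ we write $0=y_0<\dots<y_n=\ell$, $I_j=(y_{j-1},y_j)$ and $r_j:=y_j-y_{j-1}$. We denote by $m_\pm$ the values of $m$ near $\pm\infty$. In each $I_j$, $v^\pm$ is constant along the curves $dt/dy=\pm\sigma(h)$. The traces of $v^\pm$ thus solve a linear difference equation whose delays $\int_{I_j}\sigma(h)\,dy$ depend on the state.

A \emph{path} $\Gamma$ is a motion at unit speed which enters $[0,\ell]$ at $0$, changes direction only at the points $y_j$, and first leaves $[0,\ell]$ through $\ell$. Let $|\Gamma|$ be its duration. We parametrize it backward in time, so that $\Gamma(0)=\ell$ and $\Gamma(|\Gamma|)=0$. Its weight $c_\Gamma$ is the product of the coefficients in \eqref{scat} corresponding to its successive transmissions and reflections, entry and exit included. We put
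\[
\Theta:=\sum_\Gamma|c_\Gamma|\in(0,+\infty].
\]

\begin{lemma}\label{lemK}
\begin{itemize}
\item[(a)] Property \eqref{rho2} holds.
\item[(b)] If $\rho(|K|)\ge1$, then $\Theta=+\infty$.
\item[(c)] If $|\beta_j|=\beta$ for all $j$ and $n\beta<\pi/2$, then $\Theta\ge\cos\beta/\cos(n\beta)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\vartheta_0=1$ and $\vartheta_{j+1}=\frac12e^{-2|q_j|}\vartheta_j$, and give $|v_j^\pm|^2$ the weight $1\pm\vartheta_j$. The matrix in \eqref{jump} preserves $|v^+|^2-|v^-|^2$, and its inverse has norm $e^{|q_j|}$. So the weighted energy arriving at $y_j$ exceeds the weighted energy departing from $y_j$ by
\[
\vartheta_j|v(y_j-)|^2-\vartheta_{j+1}|v(y_j+)|^2\ge\tfrac12\vartheta_j|v(y_j-)|^2 .
\]
Summing over $j$, with $v_0^+=v_{n+1}^-=0$, shows that $K$ strictly decreases the weighted norm of every nonzero vector.

(b) We have $\Theta=\cos\beta_0\cos\beta_n\sum_{k\ge0}(|K|^k)_{(n,+),(1,+)}$. No coefficient in \eqref{scat} vanishes, so $|K|$ is irreducible. By the Perron--Frobenius theorem, all entries of $\sum_k|K|^k$ are infinite when $\rho(|K|)\ge1$.

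(c) We may assume $\Theta<\infty$. Let $X_j^\pm$ be the sum of the moduli of the weights of the motions which start as a path does and are stopped on entering $I_j$ in the direction $\pm$. These sums are finite, $X_0^+=1$, $X_{n+1}^-=0$, $X_{n+1}^+=\Theta$, and
\[
X_{j+1}^+=X_j^+\cos\beta+X_{j+1}^-\sin\beta,\qquad X_j^-=X_j^+\sin\beta+X_{j+1}^-\cos\beta .
\]
Descending induction gives $X_j^+\cos\beta=\Theta\cos((n-j)\beta)$ and $X_j^-\cos\beta=\Theta\sin((n+1-j)\beta)$. Take $j=0$.
\end{proof}

\subsection{Some auxiliary lemmas}

We regard $-y$ as the evolution variable in \eqref{sys} and use the following classical fact \cite{LY}. For a smooth strictly hyperbolic system in one dimension, the Cauchy problem, and the noncharacteristic mixed problem with prescribed incoming Riemann invariants and compatible data, have a unique local $C^1$ solution. It is smooth if the data are, and it can be continued as long as it stays in a compact set of states and its first derivatives stay bounded.

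Fix $\eta_0\in(0,1/8)$, depending only on $\gamma$, such that $1/2\le\sigma(h)\le2$ for $|h-1|\le4\eta_0$.

\begin{lemma}\label{lemside}
Let $S$ be a step function or a smooth function, constant on $y<0$ and on $y>\ell$. There are $\delta_*,C>0$, depending only on $\gamma$, $\ell$, $\sup|S|$ and $\TV(S)$, with the following property. Let $\psi\in C^\infty(\R)$ have compactly supported derivative, with $|\psi-1|\le2\eta_0$ and $|\psi'|\le\delta_*$. Then \eqref{sys} has a unique continuous, piecewise smooth solution on $\R\times[0,\ell]$ such that
\begin{equation}\label{data}
h(t,\ell)=\psi(t),\qquad u(t,\ell)=m_+(\psi(t)-1).
\end{equation}
Its value at $(t,y)$ depends only on the restriction of $\psi$ to $J=[t-2(\ell-y),t+2(\ell-y)]$, and
\[
|h-1|\le3\eta_0,\qquad |\nabla(u,h)(t,y)|\le C\sup_J|\psi'|,\qquad |\partial_t^2(u,h)|\le C\big(1+\sup|\psi''|\big).
\]
\end{lemma}

\begin{proof}
Argue as long as $|h-1|\le4\eta_0$, so that characteristics have slope at most $2$. Fix $(t,y)$. For $y'\ge y$, let $N(y')$ be the supremum of $\max_\pm|w^\pm(s,y')|$ over $|s-t|\le2(y'-y)$. Integrating \eqref{eqw} along characteristics, and using $|\sigma_t|\le C|w|$ and \eqref{jump}, we get
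\[
N(y')\le N(\ell+)\exp\Big(\tfrac14\TV(S)+C\int_{y'}^\ell N\Big).
\]
For small $\delta_*$ this yields $N\le C\sup_J|\psi'|$. By \eqref{sys} the same bound holds for $(u_y,h_y)$, whence $|h-1|\le3\eta_0$. So the solution extends to $y=0$. Finally, $\partial_tw$ solves a linear system of the same form, with additional bounded coefficients and a bounded source. This gives the last estimate.
\end{proof}

Condition \eqref{data} says that $v^+(t,\ell+)=\sqrt{m_+}\,(\psi(t)-1)$ and $v^-(t,\ell+)=0$. Thus $\psi$ is the transmitted wave, and $v^+(\cdot,0-)$ is the incident wave that produces it. The next lemma extends a solution to the left of the contacts. Note that only a one-sided bound on the incident slope is required.

\begin{lemma}\label{lemleft}
There is $\eta_1>0$, depending only on $\gamma$ and $m_-$, such that the following holds. Let $\phi^\pm\in C^\infty([t_-,t_+])$ vanish near $t_-$, let $\phi^+$ be constant near $t_+$, and assume that
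\[
|\phi^\pm|\le\eta_1,\qquad (t_+-t_-)\,(\phi^+)'(t)\ge-\eta_1,\qquad (t_+-t)\,|(\phi^-)'(t)|\le\eta_1 .
\]
Then \eqref{sys}, with $m=m_-$, has a smooth solution on $[t_-,t_+]\times(-\infty,0]$ such that
\[
v^\pm(\cdot,0)=\phi^\pm,\qquad |v^\pm|\le\sup|\phi^\pm|,\qquad v^-(t_-,\cdot)=0,\qquad \TV\big(v^+(t_-,\cdot)\big)=\TV(\phi^+).
\]
It is constant for $y\le-2(t_+-t_-)$.
\end{lemma}

\begin{proof}
Solve the mixed problem in the variable $-y$, with data $\phi^\pm$ and the boundary conditions $v^+(t_+,y)=\phi^+(t_+)$ and $v^-(t_-,y)=0$. The data are compatible to all orders. Since $v^\pm$ are transported, they obey the stated bounds, and $|h-1|\le\eta_0$ if $\eta_1$ is small.

Let $z^\pm:=\sqrt\sigma\,w^\pm$. From $\sqrt m\,(h-1)=v^++v^-$ we get $\sqrt m\,(\partial_y\pm\sigma\partial_t)h=\pm2\sigma w^\mp$. Together with \eqref{eqw}, this gives
\[
(\partial_y\pm\sigma\partial_t)z^\pm=\pm R\,(z^\pm)^2,\qquad R:=-\sigma'(h)/\sqrt{m\sigma}\in(0,C].
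\]
On characteristics issued from the lateral boundaries, $z^\pm=0$. On the one issued from $(t,0)$,
\[
z^\pm=\frac{z^\pm(t,0)}{1\pm z^\pm(t,0)\int_y^0R}\,.
\]
This characteristic leaves the domain with $|y|\le2(t-t_-)$ for the sign $+$, and with $|y|\le2(t_+-t)$ for the sign $-$. If $\eta_1$ is small, the denominator is therefore at least $1/2$, and the solution is global.

The $+$ characteristics carry $[t_-,t_+]\times\{0\}$ monotonically onto a segment of the line $t=t_-$, beyond which $v^+$ is constant. This proves the remaining claims.
\end{proof}

For the rest of this section $S$ is a step function. For $z\in\mathbb C$, let $(\cU,\cH)(\cdot,z)$ be the continuous solution on $[0,\ell]$ of
\[
\cU_y+mz\cH=0,\qquad m\cH_y+z\,\cU=0,\qquad \cH(\ell,z)=1,\quad \cU(\ell,z)=m_+ .
\]
To each path we attach the entire function
\[
J_\Gamma(z):=\int_0^{|\Gamma|}e^{-zs}\,\cH(\Gamma(s),z)\,ds .
\]
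Up to a factor, it is the first-order change in the duration of $\Gamma$ caused by the sound wave $e^{zt}(\cU,\cH)$. The following lemma is the counterpart of the separation property in \cite{CN}.

\begin{lemma}\label{lemsplit}
If $\Gamma\ne\Gamma'$, then $J_\Gamma-J_{\Gamma'}$ does not vanish identically.
\end{lemma}

\begin{proof}
Let $z>0$. For $y=y_j-\xi\in I_j$ we have
\[
\cH(y)=\cH(y_j)\cosh z\xi+m^{-1}\cU(y_j)\sinh z\xi,\qquad
\cU(y)=\cU(y_j)\cosh z\xi+m\cH(y_j)\sinh z\xi .
\]
By induction on $j$, both $\cH$ and $\cU$ lie between $C^{-1}e^{z(\ell-y)}$ and $Ce^{z(\ell-y)}$, with $C$ independent of $z$.

Let $[0,s_0]$ be the largest interval on which $\Gamma$ and $\Gamma'$ agree. If one of the paths ends at $s_0$, the claim follows from $\cH>0$. Otherwise they separate at some $y_j$ with $0<j<n$; say $\Gamma$ enters $I_j$ and $\Gamma'$ enters $I_{j+1}$. Put $B:=\ell-y_j-s_0$.

The exponent $\ell-\Gamma(s)-s$ equals $B$ on $[s_0,s_0+r_j]$. The exponent $\ell-\Gamma'(s)-s$ equals $B-2(s-s_0)$ on $[s_0,s_0+r_{j+1}]$ and is nonincreasing afterwards. Hence
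\[
e^{-zB}\big(J_\Gamma(z)-J_{\Gamma'}(z)\big)\ge C^{-1}r_j-C\Big(\frac1{2z}+|\Gamma'|e^{-2zr_{j+1}}\Big),
\]
which is positive for large $z$.
\end{proof}

We now introduce a model for fast oscillations riding on a slow wave. Given $F\in C^\infty(\R)$, let $(U,H)$ be the continuous solution on $\R\times[0,\ell]$ of the linear problem
\[
U_y+mH_t=0,\qquad mH_y+U_t=0,\qquad H(t,\ell)=\int_0^tF,\quad U(t,\ell)=m_+H(t,\ell).
\]
Then $H(\cdot,y)$ is a finite linear combination of translates of $\int_0^tF$ by at most $\ell$. Let $\T=\R/\Z$. We consider functions $W^\pm(t,\theta,y)$, $\theta\in\T$, which satisfy \eqref{jump} and
\begin{equation}\label{model}
(\partial_t-H\partial_\theta\pm\partial_y)W^\pm=0\quad\text{in each }I_j,\ 1\le j\le n,\qquad W^-|_{y=\ell+}=0 .
\end{equation}
The trace $Z=W^+|_{y=\ell+}$ determines the trace $\cA_FZ:=W^+|_{y=0-}$. Following characteristics from $y=0$ to $y=\ell$ gives
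\begin{equation}\label{defA}
(\cA_FZ)(t,\theta)=\sum_{\vs\in\{+,-\}^n}a_\vs\,Z\big(t+r_\vs,\ \theta-\Phi_\vs(t)\big).
\end{equation}
Here $r_\vs:=\sum_j\vs_jr_j$ and $\Phi_\vs(t):=\sum_j\vs_j\int_{I_j}H\,dy$, the integrals being taken along the broken line which starts from $(t,0)$ and has slope $dt/dy=\vs_j$ in $I_j$. The constant $a_\vs$ is a product of entries of the matrices in \eqref{jump}. Multiplying these matrices, we find
\[
a:=\sum_\vs a_\vs=\cosh\Big(\sum_jq_j\Big)\ge1,
\]
a number which depends only on $m_\pm$. We write $\langle\cdot\rangle$ for the average over $[0,P]\times\T$.

\begin{lemma}\label{lemblock}
Let $0<A<\Theta/3$. There exist $P>6\ell+6$ and $Z\in C^\infty(\R\times\T)$, $P$-periodic in $t$, with $F(t):=\int_\T Z(t,\theta)\,d\theta>0$, such that:
\begin{itemize}
\item[(i)] $Z(t,\theta)=F(t)$ for $|t|\le3\ell$, and $F$ is constant near $0$;
\item[(ii)] $\cA_FZ>0$ on $[0,P]\times\T$, and $\langle\cA_FZ\rangle=a\langle Z\rangle$;
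\item[(iii)] $\langle|Z|\rangle\ge A\langle Z\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: the slow wave.} By \eqref{rho2}, there is $\nu>0$ with $e^{\nu\ell}\|\Delta K\Delta^{-1}\|_2<1$. Let $\varrho_\infty$ and $\varrho_P$ be the convolutions of $\max\{|t|,\frac12\}$ and $\max\{\dist(t,P\Z),\frac12\}$ with an even nonnegative mollifier supported in $[-\frac14,\frac14]$. For $\lambda\in(0,\nu)$ and $\bullet\in\{P,\infty\}$, set
\[
F_\bullet:=e^{-\lambda\varrho_\bullet},\qquad f_\bullet(t):=\sum_\vs a_\vs F_\bullet(t+r_\vs).
\]
Then $F_\infty(t)=e^{-\lambda t}$ for $t\ge1$, $F_P=F_\infty$ for $|t|\le P/2-1$, and $|F_\bullet'|\le\lambda F_\bullet$. If $\lambda$ is small, independently of $P$, we have
\begin{equation}\label{numbers}
f_\bullet\ge0.9\,F_\bullet,\qquad \int_0^PF_P\le\frac{2.4}\lambda,\qquad \int\chi F_\infty\ge\frac{0.9}\lambda
\end{equation}
for some $\chi\in C_c^\infty((3\ell+1,\infty))$ with $0\le\chi\le1$. By Lemma~\ref{lemsplit}, after excluding countably many values of $\lambda$, the numbers $J_\Gamma(-\lambda)$ are pairwise distinct. We fix such $\lambda$ and $\chi$.

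\emph{Step 2: separation of the paths.} Let $g\in C^\infty(\T)$ be positive with mean $1$, and put $G(t,\theta):=(\chi f_\infty)(t)\,(g(\theta)-1)$. Solve \eqref{model} forward in time, with $F=F_\infty$, $W^+|_{y=0-}=G$, and $W=0$ for $t\le3\ell+1$. The trace $Y:=W^+|_{y=\ell+}$ satisfies $\cA_{F_\infty}Y=G$ and is given by the locally finite sum
\[
Y(t,\theta)=\sum_\Gamma c_\Gamma\,G\big(t-|\Gamma|,\ \theta+\Phi_\Gamma(t)\big),\qquad
\Phi_\Gamma(t):=\int_0^{|\Gamma|}H(t-s,\Gamma(s))\,ds .
\]
In particular $Y$ has zero mean in $\theta$. For $t\ge\ell+1$ we have $H=H_0-\lambda^{-1}e^{-\lambda t}\cH(y,-\lambda)$, with $H_0$ a constant. Thus
\[
\Phi_\Gamma(t)=H_0|\Gamma|-\lambda^{-1}e^{-\lambda t}J_\Gamma(-\lambda)\qquad\text{for }t\ge|\Gamma|+\ell+1 ,
\]
and the difference of two such phases is strictly monotone in $t$.

Choose a finite set $\mathcal G$ of paths with $\sum_{\mathcal G}|c_\Gamma|>3A$, and $T_1$ such that $|\Gamma|+\operatorname{supp}\chi\subset[0,T_1]$ for $\Gamma\in\mathcal G$. Only finitely many paths have $|\Gamma|\le T_1$. So, for all but finitely many $t\in[0,T_1]$, the phases $\Phi_\Gamma(t)$ of the paths with $\chi(t-|\Gamma|)\ne0$ are distinct modulo $1$.

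Let $g$ tend weakly to the Dirac mass at $0$. For such $t$, the function $F_\infty(t)+Y(t,\cdot)$ tends weakly to a constant plus atoms of masses $c_\Gamma(\chi f_\infty)(t-|\Gamma|)$ located at distinct points. Lower semicontinuity of the norm of measures, Fatou's lemma and \eqref{numbers} give
\[
\liminf\int_0^{T_1}\!\!\int_\T|F_\infty+Y|\ge\sum_{\mathcal G}|c_\Gamma|\int\chi f_\infty>\frac{2.43\,A}\lambda .
\]
We fix $g$ so that
\begin{equation}\label{big}
\int_0^{T_1}\!\!\int_\T|F_\infty+Y|\ge\frac{2.4\,A}\lambda .
\end{equation}

\emph{Step 3: decay.} We claim that $|Y|\le Ce^{-\nu t}$. For $e=(j,\pm)$, let $X_e(t,\theta)$ be the value of $W^\pm$ on entering $I_j$. Then $X$ is smooth and
\[
X=K\mathcal DX+G\cos\beta_0\,\mathbf e_{(1,+)},\qquad (\mathcal DX)_e(t,\theta):=X_e\big(t-r_j,\ \theta+\Phi_e(t)\big).
\]
Here $\mathbf e_{(1,+)}$ is a vector of the canonical basis, and $\Phi_e$ is the integral of $H$ along the corresponding segment. The derivative $\Phi_e'$ is bounded.

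By the choice of $\nu$, the operator $K\mathcal D$ is a strict contraction, uniformly in $T$, for the norms $(\int_{-\infty}^T\int_\T e^{2\nu t}|\Delta X|^2)^{1/2}$. It commutes with $\partial_\theta$, so $e^{\nu t}\partial_\theta^kX\in L^2(\R\times\T)$ for every $k$. Next, $\partial_t\partial_\theta^kX$ satisfies an equation of the same form, with the additional source $K\operatorname{diag}(\Phi_e')\mathcal D\partial_\theta^{k+1}X$. Hence $e^{\nu t}\partial_t\partial_\theta^kX\in L^2$ as well. The Sobolev inequality in each variable shows that $e^{\nu t}X$ is bounded. Since $Y=\cos\beta_n(\mathcal DX)_{(n,+)}$, the claim follows.

\emph{Step 4: truncation.} Let $\zeta$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For large $P$, define
\[
Z(t,\theta):=F_P(t)+\zeta(t-P/4)\,Y(t,\theta)\qquad\text{for }0\le t\le P,
\]
and extend it periodically. Then $F=F_P$ and (i) holds. Property (iii) follows from \eqref{numbers} and \eqref{big}. Integrating \eqref{defA} gives the identity in (ii).

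On $[0,P/4+\ell+1]$, the phases $\Phi_\vs$ attached to $F_P$ and to $F_\infty$ coincide. Therefore, on $[0,P]$:
\begin{itemize}
\item for $t\le P/4-\ell$, we have $\cA_FZ=f_\infty\,(1-\chi+\chi g)>0$;
\item for $t\ge P/4+\ell+1$, we have $\cA_FZ=f_P>0$;
\item in between, $\cA_FZ\ge C^{-1}e^{-\lambda P/4}-Ce^{-\nu P/4}$, which is positive for large $P$ because $\lambda<\nu$. \qedhere
\end{itemize}
\end{proof}

It remains to justify the model. By the recurrence of linear flows on a torus, for each $\eta>0$ the set of $\omega$ with $\max_j\dist(\omega r_j,\Z)<\eta$ meets every sufficiently long interval. We can thus choose $\omega(\delta)>0$ such that
\begin{equation}\label{omega}
b\,\delta\,\omega(\delta)\to1\quad\text{and}\quad\max_j\dist\big(\omega(\delta)r_j,\Z\big)\to0\qquad\text{as }\delta\to0^+ .
\end{equation}

\begin{lemma}\label{lemlimit}
Let $P,Z,F$ be as in Lemma~\ref{lemblock}. Let $\delta_k\to0^+$ and $\omega_k:=\omega(\delta_k)$. Let $\psi_k$ be smooth, with $\psi_k(0)=1$ and
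\[
\psi_k'(t)=\delta_k\big(Z(t,\omega_kt)+o(1)\big)\quad\text{uniformly on }[-2\ell,P+2\ell].
\]
Then the solution of \eqref{sys}, \eqref{data} with $\psi=\psi_k$ satisfies
\[
w^+(t,0-)=\sqrt{m_+}\,\delta_k\big((\cA_FZ)(t,\omega_kt)+o(1)\big)\quad\text{uniformly on }[0,P].
\]
\end{lemma}

\begin{proof}
We work in the trapezoid $\{0\le y\le\ell,\ -2y\le t\le P+2y\}$. There, by Lemma~\ref{lemside}, the solution exists for large $k$, and $h-1$ and $\nabla(u,h)$ are $O(\delta_k)$. Broken characteristics running towards $y=\ell$ are thus within $O(\delta_k)$ of the corresponding broken lines of slopes $\pm1$.

By \eqref{jump}, $v^\pm(t,y)$ is a linear combination of the values of $\psi_k-1$ at the endpoints of these characteristics, with the same coefficients as in the linear problem. Since $\omega_k\to\infty$, we have $\psi_k(t)=1+\delta_k(\int_0^tF+o(1))$. Consequently
\[
h=1+\delta_k\big(H+o(1)\big).
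\]

Let $T_\vs(t)$ be the time at which the curve issued from $(t,0)$, with $dt/dy=\vs_j\sigma(h)$ in $I_j$, reaches $y=\ell$. With integrals taken along this curve,
\begin{gather*}
T_\vs(t)=t+\sum_j\vs_j\int_{I_j}h^{-b}\,dy=t+r_\vs-b\,\delta_k\Phi_\vs(t)+o(\delta_k),\\
T_\vs'(t)=\exp\Big(\sum_j\vs_j\int_{I_j}\sigma(h)_t\,dy\Big)=1+O(\delta_k).
\end{gather*}
By \eqref{omega}, $\omega_kT_\vs(t)=\omega_kt-\Phi_\vs(t)+o(1)$ modulo $1$. We conclude by differentiating the exact formula
\[
v^+(t,0-)=\sqrt{m_+}\sum_\vs a_\vs\big(\psi_k(T_\vs(t))-1\big)
\]
and comparing with \eqref{defA}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

By Lemma~\ref{lemK}(b), Theorem~\ref{thm1} follows from the next proposition, applied with $\eps$ small and then $A$ large.

\begin{proposition}\label{prop}
There are $\eps_0,C_0>0$, depending only on $\gamma$ and $m_\pm$, such that, whenever $0<\eps\le\eps_0$ and $0<A<\Theta/3$, some shock-free solution with entropy $S$ satisfies
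\[
\sup\big(|u|+|h-1|\big)\le C_0\eps,\qquad\cV(0)\le C_0\eps,\qquad\cV(T)\ge A\eps/2 .
\]
\end{proposition}

\begin{proof}
Take $P,Z,F$ from Lemma~\ref{lemblock} and set $\Lambda:=\eps/\langle Z\rangle$. The construction depends on a small parameter $\kappa>0$. Below, $C$ is independent of $\kappa$, and $o(1)$ refers to $\kappa\to0$.

\emph{Step 1: the transmitted wave.} Let $t_0:=-\kappa^{-1}e^{\Lambda/\kappa}$, so that
\begin{equation}\label{log}
\int_{t_0}^{-1/\kappa}\frac\kappa{|t|}\,dt=\Lambda .
\end{equation}
Put $\psi=1$ for $t\le t_0$. Once $\psi$ is known up to time $t_i$, set
\[
\mu_i:=\psi(t_i),\qquad t_{i+1}:=t_i+P\mu_i^{-b},\qquad\delta_i:=\frac{\kappa\,\mu_i^{-b-1}}{|t_i|},
\]
and define $\psi$ on $[t_i,t_{i+1}]$ by
\begin{equation}\label{defpsi}
\psi'(t)=\frac\kappa{|t|}\,Z\big(s,\omega(\delta_i)s\big),\qquad s:=\mu_i^b(t-t_i).
\end{equation}
We stop at the first index $N$ with $t_N\ge-1/\kappa$, and let $\psi$ be constant after $t_N$. On $[t_0,t_0+1]$ and on $[t_N-1,t_N]$, the right-hand side of \eqref{defpsi} is multiplied by a smooth cutoff vanishing near $t_0$ and $t_N$. By Lemma~\ref{lemblock}(i), $\psi$ is smooth.

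As long as $|\mu_i-1|\le2\eta_0$, we have $\delta_i\le C\kappa^2$ and $t_{i+1}/t_i=1+O(\kappa)$. Hence, for any continuous $Q$ on $[0,P]\times\T$,
\begin{equation}\label{aver}
\int_{t_i}^{t_{i+1}}\frac\kappa{|t|}\,Q\big(s,\omega(\delta_i)s\big)\,dt=\big(\langle Q\rangle+o(1)\big)\int_{t_i}^{t_{i+1}}\frac\kappa{|t|}\,dt,
\end{equation}
uniformly in $i$. The first and last intervals contribute only $O(\kappa^2)$. Taking $Q=Z$ and using \eqref{log}, we see by induction that $|\psi-1|\le\eps+o(1)$. So the construction can be completed if $\eps_0\le\eta_0$.

Set $t_-:=t_0-2\ell-1$, $t_+:=t_{N-1}$ and $t_*:=t_+-1$. Taking $Q=|Z|$ in \eqref{aver} and using Lemma~\ref{lemblock}(iii), we obtain
\begin{equation}\label{out}
\int_{t_-}^{t_*}|\psi'|\,dt\ge A\eps-o(1).
\end{equation}

\emph{Step 2: between the contacts.} Let $(u,h)$ be given by Lemma~\ref{lemside}. It equals $(0,1)$ for $t\le t_0-2\ell$, and for $t\le t_+$ it satisfies
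\begin{equation}\label{inside}
|\nabla(u,h)|\le\frac{C\kappa}{|t|},\qquad (u,h)=\big(m_+(\psi-1),\psi\big)+o(1).
\end{equation}
For $1\le i\le N-2$, the rescaled pair
\[
(s,y)\mapsto\mu_i^{-1}\big(u-m_+(\mu_i-1),\,h\big)(t_i+\mu_i^{-b}s,\,y)
\]
solves \eqref{sys}, \eqref{data} with the datum $\tilde\psi(s)=\mu_i^{-1}\psi(t_i+\mu_i^{-b}s)$. We have $\tilde\psi(0)=1$ and
\[
\tilde\psi'(s)=\delta_i\big(Z(s,\omega(\delta_i)s)+o(1)\big)\quad\text{on }[-2\ell,P+2\ell],
\]
uniformly in $i$. On $[0,P]$ this is \eqref{defpsi}. On the two margins it follows from Lemma~\ref{lemblock}(i) and $\mu_{i\pm1}/\mu_i=1+o(1)$.

Apply Lemma~\ref{lemlimit} along an arbitrary sequence of pairs $(\kappa,i)$ with $\kappa\to0$. Uniformly in $1\le i\le N-2$, we get
\[
w^+(t,0-)=\sqrt{m_+}\,\frac\kappa{|t|}\Big((\cA_FZ)\big(s,\omega(\delta_i)s\big)+o(1)\Big)\quad\text{on }[t_i,t_{i+1}].
\]
By Lemma~\ref{lemblock}(ii), $w^+(\cdot,0-)$ is positive on $[t_1,t_+]$ when $\kappa$ is small. On $[t_-,t_1]$ we use \eqref{inside}, noting that $|t|\ge(t_+-t_-)/2$ there. Together with \eqref{aver} and \eqref{log}, this shows that on $[t_-,t_+]$
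\begin{equation}\label{traces}
\begin{gathered}
(t_+-t_-)\,w^+(t,0-)>-C\kappa,\qquad (t_+-t)\,|w^-(t,0-)|<C\kappa,\\
\int_{t_-}^{t_+}|w^+(t,0-)|\,dt<2a\sqrt{m_+}\,\eps .
\end{gathered}
\end{equation}

\emph{Step 3: outside the contacts.} For $y\ge\ell$ and $t\le t_*$ we use the simple wave
\[
(u,h)(t,y)=\big(m_+(\psi(\xi)-1),\psi(\xi)\big),\qquad y=\ell+(t-\xi)\psi(\xi)^b,\quad\xi\le t .
\]
Since $t<0$, we have $(t-\xi)|\psi'(\xi)|\le C\kappa$. For small $\kappa$, the map $\xi\mapsto y$ is therefore a diffeomorphism from $(-\infty,t]$ onto $[\ell,\infty)$, and the wave is smooth. By \eqref{out}, the variation of $h(t_*,\cdot)$ on $(\ell,\infty)$ is at least $A\eps/2$.

For $y\le0$, let $\phi^-:=v^-(\cdot,0-)$. Let $\phi^+$ be obtained from $v^+(\cdot,0-)$ by multiplying its derivative by a cutoff, with values in $[0,1]$, equal to $1$ for $t\le t_*$ and to $0$ near $t_+$. By \eqref{inside} and \eqref{traces}, Lemma~\ref{lemleft} applies if $\eps_0$ and $\kappa$ are small. The resulting solution has the constant value $(v^+,v^-)=(\phi^+(t_+),0)$ for $y\le-2(t_+-t_-)$. We join this value to $(0,0)$ by a monotone simple wave with $v^-=0$, so flat and so far to the left that it neither breaks nor meets the rest of the solution before time $t_*$.

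The three pieces match on $y=0$ and on $y=\ell$ for $t\in[t_-,t_*]$, and they form a shock-free solution. At time $t_-$ the gas is at rest on $y\ge0$, while on $y\le0$ we have $v^-=0$ and
\[
\TV(v^+)\le2\TV(\phi^+)\le4a\sqrt{m_+}\,\eps .
\]
The bound on the amplitude follows from \eqref{inside} and Lemma~\ref{lemleft}. Translating $[t_-,t_*]$ to $[0,T]$ completes the proof.
\end{proof}

\begin{remark}
The nonlinearity is used in two ways. It separates paths of equal duration (Lemma~\ref{lemsplit}); without this, one would have to add their weights before taking moduli, and the resulting series converges by \eqref{rho2}. It also has a sign, which is why the incident wave had to be compressive (Lemma~\ref{lemblock}(ii)).
\end{remark}

\section{Proof of Theorem~\ref{thm2}}\label{sec2}

We first show that Proposition~\ref{prop} remains true, with the same $\eps_0$ and $C_0$, for a suitable smoothing of $S$. Fix $\kappa$ and $\psi$ as in its proof. Viewing $S$ as a function of $y$, replace each jump by a smooth monotone transition inside $(y_j-1/k,y_j+1/k)\cap(0,\ell)$. For large $k$, the resulting function $S_k$ has the same total variation, the same supremum norm and the same values at $\pm\infty$ as $S$.

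Lemma~\ref{lemside} provides solutions $(u_k,h_k)$ of \eqref{sys}, \eqref{data} with entropy $S_k$, with constants independent of $k$. Its estimates and \eqref{sys} show that $(u_k,h_k)$ and $\partial_t(u_k,h_k)$ are uniformly bounded and uniformly Lipschitz on $\R\times[0,\ell]$. Every limit point solves \eqref{sys}, \eqref{data} with entropy $S$, so by uniqueness it is the solution $(u,h)$ of Step 2.

In particular, the traces $w_k^\pm(\cdot,0-)$ converge uniformly on $[t_-,t_+]$, and the strict inequalities \eqref{traces} hold for large $k$. The estimates \eqref{inside} hold as well, by Lemma~\ref{lemside}. Step 3 now applies without change. The solution obtained is smooth across $y=0$ and $y=\ell$, because $S_k$ is smooth and these lines are noncharacteristic for \eqref{sys}. We return to the mass variable by $dx=\gamma^{1/2}e^{-S_k/2}dy$.

Now let $n$ be odd, and let $S$ be a step function vanishing for $x<x_0$, with
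\[
q_j=(-1)^j\frac\pi{2(n+1)},\qquad 0\le j\le n .
\]
Then $S$ vanishes for $x>x_n$, $\sup|S|=2\pi/(n+1)$ and $\TV(S)=2\pi$. The numbers $m_\pm$, and hence $\eps_0$ and $C_0$, do not depend on $n$. All the $|\beta_j|$ are equal to
\[
\beta=\arcsin\tanh\frac\pi{2(n+1)}=\frac\pi{2(n+1)}+O(n^{-3}).
\]
Thus $n\beta$ tends to $\pi/2$ from below, and Lemma~\ref{lemK}(c) gives $\Theta\to\infty$ as $n\to\infty$.

Given $\eps$ and $M$, we apply the smoothed proposition with a parameter $\eps'\le\eps_0$ much smaller than $\eps/C_0$, with $A=2M/\eps'$, and with $n$ so large that $\Theta>3A$ and $\sup|S|\le\eps/2$. Finally, \eqref{euler}, the amplitudes and the variations are invariant under dilations of $(t,x)$, so the final time can be given any prescribed value. \qed

\section{Proof of Theorem~\ref{thm3}}\label{sec3}

By \eqref{sys} and \eqref{defv},
\[
u_y=-\sqrt m\,\sigma\,(w^++w^-),\qquad h_y=-\sigma\,(w^+-w^-)/\sqrt m .
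\]
Hence, if the weights $\varphi^\pm(y)$ lie between two positive constants, $\cV(t)$ is equivalent to
\[
\mathcal L(t):=\int_\R\sigma(h)\big(\varphi^+|w^+|+\varphi^-|w^-|\big)\,dy ,
\]
with constants depending only on these bounds, $\gamma$ and $\sup|S|$. It suffices to find weights for which $\mathcal L$ is nonincreasing. By \eqref{eqw}, away from the jumps of $S$,
\begin{equation}\label{abs}
\big(\sigma|w^\pm|\big)_t\pm|w^\pm|_y\le\tfrac14|S_y|\,|w^\mp|
\end{equation}
in the sense of distributions.

(i) Let
\[
\vartheta(y):=\frac{2\pi-\alpha}8+\frac14\int_{-\infty}^y|S_y|,\qquad\varphi^+:=\cos\vartheta,\qquad\varphi^-:=\sin\vartheta .
\]
Both weights lie in $[\sin\frac{2\pi-\alpha}8,1]$. From \eqref{abs},
\[
\mathcal L'\le\int_\R\Big[\big(\varphi^+_y+\tfrac14|S_y|\varphi^-\big)|w^+|+\big(-\varphi^-_y+\tfrac14|S_y|\varphi^+\big)|w^-|\Big]dy=0 .
\]

(ii) We take $\varphi^\pm$ equal to a constant $\varphi_j^\pm$ on each $I_j$. By \eqref{abs}, $\mathcal L'$ is at most the sum, over all contacts, of the weighted moduli of the departing waves minus those of the arriving waves. By \eqref{scat}, this sum is nonpositive provided that, for $0\le j\le n$,
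\begin{equation}\label{weights}
\varphi_j^+\ge\varphi_{j+1}^+\cos\beta_j+\varphi_j^-|\sin\beta_j|,\qquad
\varphi_{j+1}^-\ge\varphi_{j+1}^+|\sin\beta_j|+\varphi_j^-\cos\beta_j .
\end{equation}
Set $\varphi_0^-=\varphi_{n+1}^+=1$ and $\mathbf 1:=(1,\dots,1)^T$. Since $\rho(|K|)<1$, we may define
\[
(\varphi_j^\pm)_{1\le j\le n}:=\sum_{k\ge0}\big(|K|^T\big)^k\mathbf 1 .
\]
This vector $\varphi$ satisfies $\varphi=\mathbf 1+|K|^T\varphi$. That identity implies all the inequalities \eqref{weights} except the two with $\varphi_0^+$ or $\varphi_{n+1}^-$ on the left. These two hold once $\varphi_0^+$ and $\varphi_{n+1}^-$ are chosen large enough. \qed

\end{document}
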